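\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Failure of uniform very ampleness]{Failure of uniform very ampleness for adjoint divisors on Gorenstein canonical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in each dimension $n\geq 3$, there is no integer $m$ such that $K_X+mL$ is very ample for every projective $n$-fold $X$ with Gorenstein canonical singularities and every ample Cartier divisor $L$. Our examples have only one singular point. It is a cyclic quotient singularity, and it is terminal when $n\geq 4$. The theorem of Demailly and Siu on jets of $2K_X+mL$ fails on such varieties as well.
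\end{abstract}
\maketitle

\section{Introduction}
All varieties in this article are defined over $\bC$. By a {\it Gorenstein canonical variety} we mean a normal projective variety $X$ with canonical singularities such that $K_X$ is Cartier.

Let $L$ be an ample Cartier divisor on a smooth projective variety $X$ of dimension $n$. Fujita conjectured that $K_X+mL$ is base point free for $m\geq n+1$ and very ample for $m\geq n+2$ (see \cite{Fuj87} and \cite[Section 10.4]{Laz04}). Reider \cite{Rei88} proved both statements for surfaces. In higher dimensions, Angehrn and Siu \cite{AS95} gave quadratic bounds for freeness and for the separation of points. Recently Han \cite{Han26} obtained a linear bound for freeness, and a proof of the freeness conjecture appeared in \cite{OAI26}. The conjecture on very ampleness is open for $n\geq 3$; see \cite{Dao26} for known cases. Its main substitute is the theorem of Demailly and Siu \cite{Dem93, Siu96, Dem96}: the divisor $2K_X+mL$ generates $k$-jets at every point once $m$ exceeds a constant depending only on $n$ and $k$.

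Since the Minimal Model Program produces singular varieties, one would like to have such bounds at least for Gorenstein canonical varieties. Koll\'ar \cite{Kol97} showed that the bounds of Angehrn and Siu hold in this generality. Thus $|K_X+mL|$ defines an injective morphism once $m$ exceeds a constant depending only on $n$, and the remaining problem is whether such a constant exists for very ampleness. It does exist for surfaces, by Reider's method (see \cite{Sak90, Lan99}). The value $n+2$ works for toric varieties by a theorem of Payne \cite{Pay06}, and for base point free $L$ by Castelnuovo--Mumford regularity. To our knowledge, the general case was open in every dimension $n\geq 3$. We answer it in the negative.

\begin{thm}\label{main}
Let $n\geq 3$ be an integer and let $d>4n$ be a prime number. Then there exist an $n$-dimensional Gorenstein canonical variety $X$ and an ample Cartier divisor $L$ on $X$ such that $K_X+mL$ is not very ample for any integer $m\leq d/4-n$.

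Moreover, $X$ has exactly one singular point. It is a cyclic quotient singularity of order $d$, and it is terminal if $n\geq 4$.
\end{thm}

The singularity is $\frac{1}{d}(1,1,-2)$ for $n=3$ and $\frac{1}{d}(1,1,-1,-1)$ for $n=4$. As $d$ can be arbitrarily large, Fujita's conjecture on very ampleness does not extend to Gorenstein canonical threefolds or to Gorenstein terminal fourfolds, whatever constant is put in place of $n+2$.

For smooth threefolds with nef and big divisors, our construction has the following consequence.

\begin{cor}\label{smooth}
For every integer $m_0\geq 9$, there exist a smooth minimal projective threefold $W$ of general type and a nef and big divisor $N$ on $W$ with the following property. For $9\leq m\leq m_0$, the linear system $|K_W+mN|$ defines a birational morphism onto a variety which is not normal.
\end{cor}

In view of the theorem of Demailly and Siu, one may hope to control jets of all orders by allowing a fixed number of copies of $K_X$. This is not possible either.

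\begin{thm}\label{jets}
Let $n\geq 3$ and $m_0\geq 1$ be integers. Then there exist an $n$-dimensional Gorenstein canonical variety $X$ with exactly one singular point $p$, and an ample Cartier divisor $L$ on $X$, such that $kK_X+mL$ does not generate $k$-jets at $p$ for any integers $k\geq 1$ and $m\leq m_0$. The point $p$ is a cyclic quotient singularity, and it is terminal if $n\geq 4$.
\end{thm}

So a uniform bound for $k$-jets requires at least $k+1$ copies of $K_X$. This is optimal up to the additive constant $n$, see Remark \ref{upper}.

All three statements come from a rational curve of small degree which passes through the singular point many times. We say that a morphism $\nu:\bP^1\to X$ has {\it $a$ independent branches at $p$} if there are distinct points $x_1,\dots,x_a\in \nu^{-1}(p)$ such that the natural map
$$
\mm_p/\mm_p^2\to \bigoplus_{i=1}^a \mm_{x_i}/\mm_{x_i}^2
$$
is surjective.

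\begin{thm}\label{curve}
Let $n\geq 3$, $a\geq 2$, and $c\geq 1$ be integers, and let $d$ be a prime number with $d>n$, $d\geq a$, and $cd>a^2$. Then there exist an $n$-dimensional Gorenstein canonical variety $X$, an ample Cartier divisor $L$ on $X$, and a morphism $\nu:\bP^1\to X$ such that
\begin{enumerate}
\item $X$ has exactly one singular point $p$, which is a cyclic quotient singularity of order $d$ and is terminal if $n\geq 4$,
\item $\nu$ has $a$ independent branches at $p$, and
\item $\deg\nu^*L=1$ and $\deg\nu^*K_X\leq a+c-1+\rounddown{na/d}$.
\end{enumerate}
If two such singular points are allowed in {\rm (1)}, then $K_X$ can be taken to be ample.
\end{thm}

A very ample divisor has degree at least $2a-1$ on such a curve (Lemma \ref{degree}), whereas the degree of $K_X$ can be as small as $a$. Curves of high multiplicity and of degree one with respect to an ample divisor go back to Miranda's examples of small Seshadri constants, see \cite[Section 5.2]{Laz04}. The embedding of curves with independent branches is studied by Liu and Rollenske \cite{LR14}, following \cite{CFHR99}. We first place the curve on a surface with one non-Gorenstein quotient singularity. Then we make the canonical divisor Cartier by a variant of the classical Seifert bundle construction (see \cite[Section 9.3]{Kol13}). The main point is that this step hardly changes the canonical degree of the curve.

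\begin{remark}
Our results do not decide Fujita's conjecture for smooth varieties. The method needs singularities of unbounded embedding dimension, so it does not apply to Gorenstein terminal threefolds either. We also do not know whether there is a uniform bound for the very ampleness of $2K_X+mL$ on Gorenstein canonical varieties.
\end{remark}

\section{Preliminaries}
\subsection{Notation and conventions}
Our terminology for singularities follows \cite{KM98}. A Weil divisor is called {\it ample} if some positive multiple of it is an ample Cartier divisor. We write $\mm_p$ for the maximal ideal of a closed point $p$.

A Cartier divisor $M$ on a projective variety $X$ {\it generates $k$-jets at $p$} if the map
$$
H^0(X,\OO_X(M))\to \OO_X(M)\otimes \OO_X/\mm_p^{k+1}
$$
is surjective. A very ample divisor generates $1$-jets at every point.

\subsection{Cyclic quotient singularities}\label{quotient}
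Let $d$ be a prime number and let $w_1,\dots,w_n$ be integers not divisible by $d$, where $n\geq 2$. The group $\mu_d$ acts on $\bC^n$ with weights $w_1,\dots,w_n$, freely outside the origin. The quotient is normal and has exactly one singular point, which is denoted by $\frac1d(w_1,\dots,w_n)$. It is Gorenstein if $\sum w_i\equiv 0 \pmod d$. By the Reid--Tai criterion (see \cite[Section 4]{Rei87}), it is canonical (resp.\ terminal) if and only if
\begin{equation}\label{age}
\sum_{i=1}^n\left\{\frac{jw_i}{d}\right\}\geq 1 \quad (\text{resp.} >1)
\end{equation}
for $1\leq j\leq d-1$, where $\{\cdot\}$ denotes the fractional part.

A non-empty block of weights with sum zero contributes a positive integer to the left hand side of \eqref{age}. Hence the singularity is Gorenstein canonical if $\sum w_i=0$. It is moreover terminal if the weights can be divided into two non-empty blocks, each with sum zero.

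\subsection{Contraction of a rational curve}\label{contraction}
Let $S$ be a smooth projective surface and let $E\subset S$ be a smooth rational curve with $E^2=-d\leq -2$. By \cite{Art62}, there is a birational morphism $\sigma:S\to Y$ onto a normal projective surface which contracts $E$ to a point $y$ and is an isomorphism elsewhere. Analytically, $(Y,y)$ is the singularity $\frac1d(1,1)$, and $\sigma$ is the contraction of the zero section of $\OO_{\bP^1}(-d)$ (see \cite[III.5]{BHPV04}). Let $u,v$ be the coordinates on the cover $\bC^2$. They are also homogeneous coordinates on $E$.

The analytic local class group of $(Y,y)$ is cyclic of order $d$, generated by the image $\ell$ of the line $\{u=0\}$. For a divisor $B$ on $S$, we have
\begin{equation}\label{class}
\sigma_*B\sim (B\cdot E)\,\ell \quad\text{analytically near } y.
\end{equation}
In particular, $Y$ is $\bQ$-factorial, and $\sigma_*B$ is Cartier if $B\cdot E=0$. Intersection numbers on $Y$ are computed from
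\begin{equation}\label{pullback}
\sigma^*\sigma_*B=B+\frac{B\cdot E}{d}E.
\end{equation}

\subsection{Koll\'ar's results}
The following special case of the singular Angehrn--Siu theorem is used only in Corollary \ref{smooth} and Remark \ref{upper}.

\begin{thm}[{\cite[Theorems 5.8 and 5.9]{Kol97}}]\label{kollar}
Let $X$ be an $n$-dimensional Gorenstein canonical variety and let $L$ be an ample Cartier divisor on $X$. Then $|K_X+mL|$ is base point free if $m>\binom{n+1}{2}$. It separates any two distinct points if $m>\sum_{k=1}^n 2^{1/k}k$.
\end{thm}

\begin{remark}\label{upper}
For comparison with Theorem \ref{jets}, we recall a standard consequence. Put $e=\binom{n+1}{2}+2$, so that $H=K_X+eL$ is ample and base point free. For any $x\in X$, the intersection of $n$ general members of $|H|$ through $x$ is a finite scheme. Let $\cI\subset\mm_x$ be its ideal. As $X$ is Cohen--Macaulay, $\cI^{k+1}$ has an Eagon--Northcott resolution by direct sums of the sheaves $\OO_X(-jH)$ with $k+1\leq j\leq k+n$. By the Kawamata--Viehweg vanishing theorem,
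$$
H^1\big(X,\cI^{k+1}\otimes\OO_X(K_X+(k+n)H+lL)\big)=0
$$
for $l\geq 1$. Hence $(k+n+1)K_X+mL$ generates $k$-jets at every point when $m>(k+n)e$.
\end{remark}

\section{Proof of the theorems}
We begin by showing that independent branches obstruct the generation of jets. Then we construct the curve on a surface (Lemma \ref{surface}), and explain how to embed this surface into a variety of higher dimension with a prescribed canonical class along it (Lemma \ref{embed}).

\begin{lem}\label{degree}
Let $X$ be a projective variety and let $\nu:\bP^1\to X$ be a morphism with $a$ independent branches at $p$. If a Cartier divisor $M$ generates $k$-jets at $p$ for some $k\geq 1$, then
$$\deg\nu^*M\geq (k+1)a-1.$$
\end{lem}
\begin{proof}
By assumption, there is $\phi\in\mm_p$ such that $\nu^*\phi$ vanishes to order exactly $1$ at $x_1$ and to order at least $2$ at $x_2,\dots,x_a$. Trivialize $\OO_X(M)$ near $p$ and take a global section $s$ with $s\equiv \phi^k \pmod{\mm_p^{k+1}}$. Then $\nu^*s$ vanishes to order exactly $k$ at $x_1$, so it is not the zero section. Since $2k\geq k+1$, it vanishes to order at least $k+1$ at $x_2,\dots,x_a$. Therefore $\deg\nu^*M\geq k+(k+1)(a-1)$.
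\end{proof}

\begin{lem}\label{surface}
Let $a\geq 2$, $c\geq 1$, and $d\geq a$ be integers with $cd>a^2$. Then there exist a normal projective surface $Y$, whose only singular point $y$ is of type $\frac1d(1,1)$, and a curve $C\subset Y$ with normalization $\nu:\bP^1\to C$, such that the following hold.
\begin{enumerate}
\item The morphism $\nu$ has $a$ independent branches at $y$.
\item There is a Cartier divisor $P$ with $P\cdot C=0$ such that, for every Weil divisor $D$ with $D\cdot C>0$, the divisor $D+tP$ is ample for $t\gg 0$.
\item There is an ample Cartier divisor $L_Y$ with $L_Y\cdot C=1$.
\item There is a Weil divisor $G$ with $G\sim \ell$ analytically near $y$, such that $K_Y+2G$ is Cartier and
$$
G\cdot C=\frac ad,\qquad (K_Y+2G)\cdot C=a+c-2.
$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $C_0$ be the negative section of the Hirzebruch surface $\bF_1$ and let $F_0$ be a fiber. Take a general member $E_0$ of the very ample system $|C_0+(a+1)F_0|$. It is a smooth rational curve with $E_0^2=2a+1$, and it meets $C_0$ transversally at $a$ points. Let $S$ be the blow-up of $\bF_1$ at $d+2a+1$ distinct points of $E_0\setminus C_0$ and at $c-1$ distinct points of $C_0\setminus E_0$. The strict transforms $E$ and $\Gamma$ of $E_0$ and $C_0$ satisfy
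$$
E^2=-d,\qquad \Gamma^2=-c,
$$
and they meet transversally at $a$ points $x_1,\dots,x_a$. Let $F$ be the pullback of $F_0$ and let $R$ be the exceptional curve over one of the chosen points of $E_0$. Then
$$
F\cdot E=F\cdot \Gamma=R\cdot E=1,\qquad R\cdot\Gamma=0.
$$
Let $\sigma:S\to Y$ be the contraction of $E$. Put $C=\sigma(\Gamma)$ and $\nu=\sigma|_\Gamma$.

(1) Since $a-1\leq d$, for each $i$ there is a form $\phi_i(u,v)$ of degree $d$ which vanishes at $x_j\in E$ for all $j\neq i$ but not at $x_i$. It is $\mu_d$-invariant, so it is an analytic function near $y$ and gives a class in $\mm_y/\mm_y^2$. The divisor of $\sigma^*\phi_i$ is the sum of $E$ and an effective divisor which meets $E$ exactly at the zeros of the form. Hence $\nu^*\phi_i$ has order $1$ at $x_i$ and order at least $2$ at the other $x_j$.

(2) By \eqref{pullback}, $C^2=-c+a^2/d<0$. Take an ample divisor $A$ on $Y$ and put $\lambda=-(A\cdot C)/C^2>0$. Choose a positive integer $r$ such that $P=r(A+\lambda C)$ is Cartier. Then $P\cdot C=0$. Suppose that $D\cdot C>0$, and take $t>0$ so large that $A'=D+trA$ is ample. The divisor
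$$D'=D+tP=A'+tr\lambda C$$
is positive on every curve other than $C$, and $D'\cdot C=D\cdot C>0$. Also $D'^2=D'\cdot A'+tr\lambda D'\cdot C>0$. So $D'$ is ample by the Nakai--Moishezon criterion.

(3) We have $(F-R)\cdot E=0$ and $(F-R)\cdot\Gamma=1$. Hence $\sigma_*(F-R)$ is Cartier and has degree $1$ on $C$. By (2), we may take $L_Y=\sigma_*(F-R)+tP$ with $t\gg 0$.

(4) Put $G=\sigma_*R$. Then $G\sim\ell$ near $y$ by \eqref{class}, and $G\cdot C=a/d$ by \eqref{pullback}. By adjunction, $(K_S+E+2R)\cdot E=0$. So $K_Y+2G=\sigma_*(K_S+E+2R)$ is Cartier, and
$$
(K_Y+2G)\cdot C=(K_S+E+2R)\cdot\Gamma=(c-2)+a.
$$
This proves the lemma.
\end{proof}

\begin{lem}\label{embed}
Let $n\geq 3$ and let $d$ be a prime number. Let $Y$ be a normal projective surface whose only singular point $y$ is of type $\frac1d(1,1)$, and let $L_Y$ be an ample Cartier divisor on $Y$. Let $D_1,\dots,D_{n-2}$ be ample Weil divisors with $D_i\sim q_i\ell$ analytically near $y$, where no $q_i$ is divisible by $d$. Assume that $M=K_Y+\sum D_i$ is Cartier.

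Then $Y$ is a closed subvariety of an $n$-dimensional normal projective variety $X$ with the following properties.
\begin{enumerate}
\item The only singular point of $X$ is $y$, and it is of type
$$\tfrac1d(1,1,-q_1,\dots,-q_{n-2}).$$
\item $K_X$ is Cartier and $K_X|_Y\sim M$.
\item There is an ample Cartier divisor $L$ on $X$ with $L|_Y\sim L_Y$.
\item There is a birational morphism $f:X\to Z$ onto a normal projective variety which contracts $Y$ to a point $z$ and induces an isomorphism $X\setminus Y\simeq Z\setminus\{z\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the sheaf of $\OO_Y$-algebras
$$
\cA=\bigoplus_{j_1,\dots,j_{n-2}\geq 0}\OO_Y(j_1D_1+\dots+j_{n-2}D_{n-2}).
$$
Choose $r>0$ such that every $rD_i$ is a very ample Cartier divisor. Let $\cA'\subset\cA$ be the sum of the terms in which all $j_i$ are divisible by $r$. As an $\OO_Y$-algebra, $\cA'$ is generated by the spaces $H^0(Y,\OO_Y(rD_i))$. As an $\cA'$-module, $\cA$ is generated by the terms in which all $j_i<r$. In particular, $U=\Spec_Y\cA$ is a variety. Let $\pi:U\to Y$ be the projection. We identify $Y$ with the zero section, which is the closed subvariety defined by the surjection $\cA\to\OO_Y$.

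Firstly, we describe $U$ locally. Over $Y\setminus\{y\}$, it is the total space of the vector bundle $\bigoplus\OO_Y(-D_i)$. Analytically near $y$, multiplication by $u^q$ identifies $\OO_Y(q\ell)$ with the sheaf of functions in $u,v$ of weight $q$ under $\mu_d$. Hence $\cA$ is identified with the algebra of $\mu_d$-invariant polynomials in variables $s_1,\dots,s_{n-2}$, whose coefficients are functions in $u,v$, where $s_i$ has weight $-q_i$. So $U$ is normal, and its only singular point is $y$, of the type stated in (1). The formula for the canonical class of a vector bundle gives $K_U\sim\pi^*M$ outside $\pi^{-1}(y)$. This fiber has codimension $2$, so $K_U\sim\pi^*M$ on all of $U$.

Secondly, we contract the zero section. Bases of the spaces $H^0(Y,\OO_Y(rD_i))$ give $n-2$ blocks of regular functions on $U$, and hence a morphism $h$ from $U$ to an affine space $\bA$. By the properties of $\cA'$ above, the morphism
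$$(\pi,h):U\to Y\times\bA$$
is finite, and $h^{-1}(0)=Y$ as sets. In particular, $h$ is proper. If the $i$-th block of $h(\xi)$ is non-zero, then it gives the homogeneous coordinates of $\pi(\xi)$ under the embedding by $|rD_i|$. So $h(\xi)$ determines $\pi(\xi)$ whenever $h(\xi)\neq 0$, and thus $h$ is finite over $\bA\setminus\{0\}$. The Stein factorization of $h$ now gives a proper birational morphism $U\to Z_0$ onto a normal affine variety. It contracts $Y$ to a point $z$ and induces an isomorphism $U\setminus Y\simeq Z_0\setminus\{z\}$.

Finally, we compactify. By resolution of singularities, $Z_0$ is an open subset of a projective variety $Z$ which is smooth outside $z$. Gluing $U$ and $Z\setminus\{z\}$ along $Z_0\setminus\{z\}$, we get a complete variety $X$ and a proper morphism $f:X\to Z$ satisfying (1), (2), and (4). Since $X$ is smooth outside $U$, the line bundle $\pi^*\OO_Y(L_Y)$ extends to a line bundle $\OO_X(L_0)$. The only positive-dimensional fiber of $f$ is supported on $Y$, and $L_0|_Y\sim L_Y$ is ample. Hence $L_0$ is $f$-ample, and $L=L_0+f^*A$ is ample for a sufficiently ample Cartier divisor $A$ on $Z$ (see \cite[Section 1.7]{Laz04}). So $X$ is projective. As $f^*A$ is trivial on $Y$, we also get (3).
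\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Take $Y$, $C$, $\nu$, $P$, $L_Y$, and $G$ from Lemma \ref{surface}. Put
$$
(q_1,\dots,q_{n-2})=
\begin{cases}
(2) & \text{if } n=3,\\
(1,1) & \text{if } n=4,\\
(2,1,\dots,1,4-n) & \text{if } n\geq 5,
\end{cases}
$$
where the entry $1$ occurs $n-4$ times in the last case. Then $\sum q_i=2$, and no $q_i$ is divisible by $d$ since $d>n$. Put $b=0$ if $n\leq 4$, and $b=\rounddown{na/d}+1$ if $n\geq 5$. For a positive integer $t$, define
$$
D_i=q_iG+tP \quad (i<n-2),\qquad D_{n-2}=q_{n-2}G+bL_Y+tP.
$$
Then $D_i\sim q_i\ell$ near $y$. Moreover $D_i\cdot C>0$ for all $i$, because $G\cdot C=a/d$, and $b>(n-4)a/d$ when $n\geq 5$. The divisor
$$
M=K_Y+\sum D_i=(K_Y+2G)+bL_Y+(n-2)tP
$$
is Cartier, and
$$
M\cdot C=a+c-2+b>0.
$$
This number does not depend on $t$. By Lemma \ref{surface}(2), we can fix $t$ so large that $M$ and all the $D_i$ are ample.

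Now Lemma \ref{embed} gives $X$, $L$, and $f:X\to Z$. Put $p=y$. The weights of the singularity $p\in X$ have sum zero, so $X$ is Gorenstein canonical. For $n=4$ they form two blocks $(1,-1)$, and for $n\geq 5$ they form the two blocks $(1,1,-2)$ and $(-1,\dots,-1,n-4)$. So $X$ is terminal for $n\geq 4$, by Subsection \ref{quotient}. This proves (1). Since $Y$ is a closed subvariety of $X$, the cotangent space of $X$ at $p$ surjects onto that of $Y$, and (2) follows from Lemma \ref{surface}(1). For (3), we have
$$
\deg\nu^*L=L_Y\cdot C=1,\qquad \deg\nu^*K_X=M\cdot C\leq a+c-1+\rounddown{na/d}.
$$

It remains to prove the last assertion. As $K_X|_Y\sim M$ is ample, $K_X$ is $f$-ample. Take a very ample divisor $A$ on $Z$ such that $K_X+f^*A$ is ample. Let $Z'\to Z$ be the double cover branched along a general member of $|2A|$, which is smooth and avoids $z$. Put $X'=X\times_ZZ'$ and let $\tau:X'\to X$ be the projection. Then $\tau^{-1}(Y)$ consists of two disjoint copies of $Y$, along which $\tau$ is \'etale, and $X'$ is smooth outside the two points over $p$. The divisors $\tau^*L$ and $K_{X'}\sim\tau^*(K_X+f^*A)$ are ample. The lift of $\nu$ to either copy of $Y$ satisfies (2) and (3) on $X'$, with $\tau^*L$ in place of $L$.
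\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
Apply Theorem \ref{curve} with $a=m_0+2$, $c=1$, and a prime number $d>\max\{a^2,na\}$. Then $\deg\nu^*K_X\leq a$. For $k\geq 1$ and $m\leq m_0$, we get
$$
\deg\nu^*(kK_X+mL)\leq ka+m_0<(k+1)a-1.
$$
By Lemma \ref{degree}, $kK_X+mL$ does not generate $k$-jets at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c=\rounddown{d/4}$ and $a=2c$. Since $d$ is odd, $d>4c$. Hence $cd>a^2$ and $a/d<1/2$, and Theorem \ref{curve} applies. It gives $X$, $L$, and $\nu$ with $\deg\nu^*K_X\leq 3c-1+n/2$. If $m\leq d/4-n$, then $m<c+1-n$, and so
$$
\deg\nu^*(K_X+mL)<4c-\frac n2<2a-1.
$$
By Lemma \ref{degree}, $K_X+mL$ does not generate $1$-jets at $p$. In particular, it is not very ample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Take $n=3$ and a prime number $d>4(m_0+3)$. Repeat the proof of Theorem \ref{main}, using the last assertion of Theorem \ref{curve}. We get a Gorenstein canonical threefold $X$ with $K_X$ ample, and an ample Cartier divisor $L$ such that $K_X+mL$ is not very ample for $m\leq m_0$. The singularities of $X$ are two points of type $\frac1d(1,1,-2)$.

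A three-dimensional Gorenstein toric singularity has a projective crepant resolution (see \cite[Section 11.4]{CLS11}). Our singularities are isolated and $\bQ$-factorial, so this resolution is the blow-up of an ideal of finite colength, and such an ideal is algebraic. Hence there is a projective crepant resolution $\rho:W\to X$. Put $N=\rho^*L$. Then $K_W=\rho^*K_X$ and $N$ are nef and big, and $|K_W+mN|=\rho^*|K_X+mL|$.

Let $9\leq m\leq m_0$. Since $2+2\sqrt2+3\sqrt[3]{2}<9$, Theorem \ref{kollar} shows that $|K_X+mL|$ defines an injective morphism $\varphi$. Thus $X\to\varphi(X)$ is finite and birational, and $|K_W+mN|$ defines the birational morphism $\varphi\circ\rho$ onto $\varphi(X)$. If $\varphi(X)$ were normal, then $X\to\varphi(X)$ would be an isomorphism and $K_X+mL$ would be very ample. Hence $\varphi(X)$ is not normal.
\end{proof}

\end{document}
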